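\documentclass[reqno, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, hmargin=3cm, vmargin=3cm]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand\sphere[1]{\mathbb{S}^{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\contoc}{\textup{Cont}_{0}}
\newcommand{\id}{\textup{id}}
\DeclareMathOperator\codim{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Translated points in lens spaces]{An elementary proof of the sharp
bound on translated points in contact lens spaces}
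\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short, self-contained proof of Allais's theorem that a
    contactomorphism in the identity component of a standard lens space of
    dimension $2n-1$ has at least $2n$ translated points. The proof applies
    the intermediate value theorem to the classical minimax values of a
    generating function, over many periods of the Reeb flow. It uses no
    cohomology and no Maslov index.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi$ be a contactomorphism of a manifold with contact form $\alpha$
and Reeb flow $(\phi^\alpha_t)$. A point $x$ is a \emph{translated point} of
$\varphi$ with \emph{time-shift} $t$ if $\varphi(x)=\phi^\alpha_t(x)$ and
$(\varphi^*\alpha)_x=\alpha_x$. Sandon \cite{San13} proposed a contact version
of the Arnol'd conjecture: on a closed manifold, the least number of critical
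points of a function should bound from below the number of translated points
of any $\varphi$ in the identity component.

This note concerns the sphere $\sphere{2n-1}\subset\C^n$ with the form
\begin{equation*}
    \alpha:=\frac{1}{2\pi}\la iz,\ud z\ra,
\end{equation*}
where $\la\cdot,\cdot\ra$ is the real Euclidean product, and its quotients.
The Reeb flow is $z\mapsto e^{2i\pi t}z$, so each translated point has a
unique time-shift in $\R/\Z$. We fix $k\geq 2$ and let a generator of
$G:=\Z/k\Z$ act by
\begin{equation}\label{eq:action}
    (z_1,\ldots,z_n)\mapsto(\zeta_1z_1,\ldots,\zeta_nz_n),
\end{equation}
where the $\zeta_j$ are arbitrary primitive $k$-th roots of unity. The form
$\alpha$ descends to the lens space $L^{2n-1}_k:=\sphere{2n-1}/G$.

Sandon \cite{San13} proved her conjecture for $k=2$. For general $k$,
Granja-Karshon-Pabiniak-Sandon \cite{GKPS} found $n$ translated points, and
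$2n$ in the non-degenerate case. The sharp bound is due to Allais. In his
statement, $\contoc^G(\sphere{2n-1})$ is the group of time-one maps of
$G$-equivariant contact isotopies starting at the identity.

\begin{thm}[{\cite[Theorem~1.1]{All22}}]\label{thm:main}
    If $\varphi\in\contoc^G(\sphere{2n-1})$ has only finitely many translated
    points, then their time-shifts take at least $2n$ values in $\R/\Z$.
\end{thm}

A contact isotopy of $L^{2n-1}_k$ lifts to an equivariant one of the sphere.
Translated points of the lift project to translated points, and their
time-shift is constant on each $G$-orbit. This gives the conjecture for lens
spaces.

\begin{cor}[\cite{All22}]
    A contactomorphism in the identity component of $L^{2n-1}_k$ has no fewer
    than $2n$ translated points.
\end{cor}

The number $2n$ cannot be improved \cite{All22}. The assumption $k\geq 2$ is
needed, since Cant \cite{Can22} constructed contactomorphisms of the sphere
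without translated points.

The proof in \cite{All22} reduces to prime $k$ and studies the time function
on the zero set of a family of generating functions. It computes the exact
variation of a cohomological index over two Reeb periods, using normal forms
from \cite{AllCP} and the behaviour of this index under joins from
\cite{GKPS}. It then bounds a relative category by means of the Bockstein
morphism and the category weight of Fadell-Husseini \cite{FH92}, with two cases
according to the parity of the index. We know of no other proof of the sharp
bound. The later spectral selectors of Allais-Arlove-Sandon \cite{AAS} recover
the bounds of \cite{GKPS} but, as these authors point out, not
Theorem~\ref{thm:main}. A Floer-theoretic counterpart of the index was recently
built by Cant-Kilgore-Zhang \cite{CKZ}.

Our purpose is to show that all these steps can be dispensed with. We cut
$\varphi$ into $m$ small pieces and the Reeb flow into $r$ pieces. This gives
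functions $F_t$, $|t|<r/2$, on a sphere of dimension $2n(m+r)-1$, such that $t$
is a time-shift whenever $0$ is a critical value of $F_t$. On a subspace of
dimension $2nr$ and codimension $2nm$, one sees from the formula that $F_t$
runs from $+\infty$ to $-\infty$. Hence at least $2n(r-m)$ minimax values of
$F_t$ cross zero, and they do so at distinct times if there are finitely many
translated points. As $m$ does not depend on $r$, there are at least $2n$
time-shifts per period. The loss of $2nm$ is harmless, so no exact index
computation is needed. This is what allows us to define the minimax values with
Krasnosel'ski\u{\i}'s genus, which sees the full dimension of the sphere for
every $k\geq2$.

The ingredients are not new; our contribution is the argument just described.
The generating functions come from Givental \cite{Giv90} and Th\'eret
\cite{The98}. They were applied to translated points in \cite{San13,GKPS}, and
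we use the formula of \cite{AllCP,All22}, with $r$ rotations instead of seven.
Counting minimax values in a long interval up to a bounded error is an idea of
Fortune and Weinstein \cite{FW85,For85}, in their proof of the Arnol'd
conjecture for $\CP^{n-1}$. An early use of a finite symmetry in a related
problem is the theorem of Ekeland-Hofer \cite{EH89} on leafwise intersections
of centrally symmetric hypersurfaces.

\subsection*{Organization of the paper}
Section~\ref{se:LS} contains the classical facts on the genus and its minimax
values. We include their proofs, which rely only on transversality and the
Brouwer degree. Theorem~\ref{thm:main} is proved in Section~\ref{se:bound}.

\section{Lusternik-Schnirelmann theory on a sphere with a free action}
\label{se:LS}

In this section, $E$ is a finite-dimensional Hermitian space with a unitary
action of $G$ that is free on the unit sphere $S$. Dimensions are real and
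maps are continuous.

\subsection{Krasnosel'ski\u{\i}'s genus}

An invariant open subset of a $G$-space $X$ is called \emph{trivial} if it has
an equivariant map to $G$. The \emph{genus} $\gamma(X)$ is the least number of
trivial open sets that cover $X$ \cite{Kra55,Sch66}. Thus $\gamma(X)=0$ only
for $X=\emptyset$, and a non-empty finite invariant subset of $S$ has genus
$1$. We need three properties.
\begin{enumerate}[(a)]
    \item If there is an equivariant map $X\to Y$, then
        $\gamma(X)\leq\gamma(Y)$.
    \item If $U,V\subset S$ are open and invariant, then
        $\gamma(U\cup V)\leq\gamma(U)+\gamma(V)$.
    \item Each invariant set $K\subset S$ has an invariant open neighborhood
        of the same genus.
\end{enumerate}
The first two are immediate. For (c), let $U_1,\ldots,U_k$ be the fibres of an
equivariant map from a trivial open subset of $K$ to $G$. The sets
$\{x\in S \mid d(x,U_j)<d(x,K\setminus U_j)\}\supset U_j$ are open, pairwise
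disjoint, and permuted by $G$ in the same way as the $U_j$. So each trivial
open subset of $K$ lies in a trivial open subset of $S$.

The next statement is the Borsuk-Ulam theorem for cyclic groups. The degree
argument is standard (compare \cite{Dol83}).

\begin{thm}[\cite{Kra55}]\label{thm:BU}
    One has $\gamma(S)=\dim E$.
\end{thm}

\begin{proof}
    We may take $E=\C^d$ with an action of the form (\ref{eq:action}). The
    complement of the star $Y:=\{u\in\C\mid u^k\in[0,\infty)\}$ consists of $k$
    sectors, which the powers of $\zeta_j$ permute simply transitively. Put
    $\lambda:=e^{i\pi/k}$, so that $Y\cap\lambda Y=\{0\}$. The $2d$ sets
    $\{z_j\notin Y\}$ and $\{z_j\notin\lambda Y\}$ are trivial and cover $S$.
    Hence $\gamma(S)\leq 2d$.

    Suppose that $S$ is covered by trivial open sets $U_1,V_1,\ldots,U_d,V_d$
    with $V_d=\emptyset$, and take an invariant partition of unity subordinate
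    to them. Let $a_j:=\rho_j\zeta_j^{\chi_j}:S\to Y$, where $\rho_j$ is the
    function supported in $U_j$ and $\chi_j:U_j\to\Z/k\Z$ is equivariant.
    Define $b_j:S\to Y$ from $V_j$ in the same way. The map
    \begin{equation*}
        h:=(a_1-\lambda b_1,\ldots,a_d-\lambda b_d):S\to E
    \end{equation*}
    is equivariant and does not vanish. Its last coordinate lies in $Y$ because
    $b_d=0$. So $h/\|h\|$ misses $(0,\ldots,0,\lambda)$ and has degree $0$.

    Equivariant maps $S\times[0,1]\to E$ are the sections of a vector bundle
    over $(S/G)\times[0,1]$. We can therefore approximate
    $(x,s)\mapsto(1-s)x+sh(x)$ by a smooth equivariant map transverse to $0$.
    The signed number of its zeros is, up to sign, the difference of the
    degrees at the two ends, that is $\pm1$. But $G$ permutes these zeros
    freely and preserves their signs, so this number is a multiple of $k$.
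    This contradicts $k\geq2$.
\end{proof}

\subsection{Minimax values}

Let $f:S\to\R$ be invariant and of class $C^{1,1}$, and let $K_c(f)$ be its set
of critical points with value $c$. By Theorem~\ref{thm:BU}, we may define real
numbers
\begin{equation*}
    c_\ell(f):=\inf\{c\in\R\mid\gamma(\{f<c\})\geq\ell\},
    \qquad 1\leq\ell\leq\dim E.
\end{equation*}
They depend continuously on $f$ in the uniform norm, since (a) gives
$|c_\ell(f)-c_\ell(f')|\leq\max|f-f'|$. They also behave like the eigenvalues
of a quadratic form (see \cite{Rab86} for $k=2$).

\begin{thm}[Lusternik-Schnirelmann]\label{thm:LS}
    \leavevmode
    \begin{enumerate}[(i)]
        \item If $W\subset E$ is an invariant complex subspace and
            $\codim W<\ell\leq\dim W$, then
            $\min_{S\cap W}f\leq c_\ell(f)\leq\max_{S\cap W}f$.
        \item For each $c\in\R$, at most $\gamma(K_c(f))$ indices $\ell$
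            satisfy $c_\ell(f)=c$.
    \end{enumerate}
\end{thm}

\begin{proof}
    (i) If $c>\max_{S\cap W}f$, then $\{f<c\}$ contains $S\cap W$, whose genus
    is $\dim W\geq\ell$. If $c\leq\min_{S\cap W}f$, then $\{f<c\}$ avoids $W$.
    The normalized orthogonal projection then maps it to $S\cap W^\perp$, whose
    genus is $\codim W<\ell$.

    (ii) Let $U$ be a neighborhood of $K_c(f)$ given by (c). The time-one map
    $\eta$ of $-\nabla f$ is an equivariant homeomorphism that sends
    $\{f\leq c\}$ into $\{f<c\}\cup U$. By compactness, it sends
    $\{f<c+\varepsilon\}$ into $\{f<c-\varepsilon\}\cup U$ for some
    $\varepsilon>0$. By (a) and (b),
    \begin{equation*}
        \gamma(\{f<c+\varepsilon\})\leq
        \gamma(\{f<c-\varepsilon\})+\gamma(K_c(f)).
    \end{equation*}
    It remains to note that $c_\ell(f)=c$ implies
    $\gamma(\{f<c-\varepsilon\})<\ell\leq\gamma(\{f<c+\varepsilon\})$.
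\end{proof}

\section{The sharp bound on time-shifts}
\label{se:bound}

We fix $\varphi\in\contoc^G(\sphere{2n-1})$ and denote by
$T_t\subset\sphere{2n-1}$ the set of its translated points with time-shift $t$.
This set is invariant and depends only on $t$ modulo $1$.

\subsection{A variational principle over many periods}

Call a map $\sigma:\C^n\to\C^n$ \emph{conical} if it is equivariant, positively
$1$-homogeneous, and restricts to a diffeomorphism of $\C^n\setminus0$ that
preserves the form $\la iz,\ud z\ra$. Call it \emph{small} if, in addition,
$\id+\sigma$ restricts to a diffeomorphism of $\C^n\setminus0$.

\begin{lem}\label{lem:gf}
    For a small conical map $\sigma$, the formula
    $f(z+\sigma(z)):=\la iz,\sigma(z)\ra$ defines an invariant, positively
    $2$-homogeneous $C^{1,1}$-function on $\C^n$, and
    \begin{equation}\label{eq:grad}
        \nabla f(z+\sigma(z))=i(z-\sigma(z)),\qquad\forall z\in\C^n.
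    \end{equation}
\end{lem}

\begin{proof}
    Invariance and homogeneity are clear. As $f$ is smooth away from $0$ and
    $2$-homogeneous, it is $C^{1,1}$ with $\nabla f(0)=0$. For $z\neq0$, put
    $Z:=\sigma(z)$. Since $\la iZ,\ud Z\ra=\la iz,\ud z\ra$,
    \begin{equation*}
        \ud\la iz,Z\ra=\la iz,\ud Z\ra-\la iZ,\ud z\ra
        =\la i(z-Z),\ud(z+Z)\ra.\qedhere
    \end{equation*}
\end{proof}

Let $(\varphi_s)$ be an equivariant contact isotopy from $\id$ to $\varphi$,
and write $\varphi_s^*\alpha=e^{g_s}\alpha$. The maps
\begin{equation*}
    \Phi_s(\rho x):=\rho\,e^{-g_s(x)/2}\varphi_s(x),\qquad
    \rho\geq0,\ x\in\sphere{2n-1},
\end{equation*}
are conical, because $\la iz,\ud z\ra=2\pi\rho^2\alpha$ in polar coordinates.
Moreover,
\begin{equation*}
    T_t=\{x\in\sphere{2n-1}\mid e^{-2i\pi t}\Phi_1(x)=x\}.
\end{equation*}
Fix $m\geq1$ so large that the conical maps
$\sigma_j:=\Phi_{j/m}\circ\Phi_{(j-1)/m}^{-1}$, $1\leq j\leq m$, satisfy
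$\|\ud\sigma_j-\id\|\leq1$ on the unit sphere. By homogeneity, $\sigma_j-\id$
is then $1$-Lipschitz on $\C^n$. The contraction principle and the inverse
function theorem, applied to $2\,\id+(\sigma_j-\id)$, show that $\sigma_j$ is
small.

Now let $r>m$ be any integer such that $N:=m+r$ is odd. For $|t|<r/2$, put
$\sigma_j(z):=e^{-2i\pi t/r}z$ for $m<j\leq N$. These rotations are small
conical maps, and
\begin{equation*}
    \sigma_N\circ\cdots\circ\sigma_1=e^{-2i\pi t}\Phi_1.
\end{equation*}
Let $f_j$ be the function that Lemma~\ref{lem:gf} attaches to $\sigma_j$. For
$j>m$ it is $f_j(w)=-\frac12\tan(\pi t/r)\|w\|^2$.

Let $E:=(\C^n)^N$ with the diagonal action of $G$, which is free on the unit
sphere $S$. For $v\in E$, we write $w_j:=v_j+v_{j+1}$, with indices modulo $N$.
Since $N$ is odd, $v\mapsto w$ is an equivariant linear automorphism of $E$.
The function
\begin{equation*}
    F_t(v):=\sum_{j=1}^N\big(f_j(w_j)+\la v_j,iv_{j+1}\ra\big)
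\end{equation*}
is invariant, positively $2$-homogeneous and $C^{1,1}$. It depends on $t$
through the formula
\begin{equation}\label{eq:family}
    F_t(v)=F_0(v)-\frac12\tan\left(\frac{\pi t}{r}\right)
    \sum_{j=m+1}^N\|w_j\|^2.
\end{equation}

\begin{prop}\label{prop:crit}
    The formula $v\mapsto v_1/\|v_1\|$ defines an equivariant map
    $K_0(F_t|_S)\to T_t$.
\end{prop}

\begin{proof}
    Let $v\in K_0(F_t|_S)$. The radial derivative of $F_t$ at $v$ is
    $2F_t(v)=0$, so $\nabla F_t(v)=0$. Define $z_j\in\C^n$ by
    $w_j=z_j+\sigma_j(z_j)$. From $v_{j+1}-v_{j-1}=w_j-w_{j-1}$ and
    (\ref{eq:grad}), we get
    \begin{align*}
        \nabla_{v_j}F_t(v)
        &=\big(\nabla f_j(w_j)+iw_j\big)
        +\big(\nabla f_{j-1}(w_{j-1})-iw_{j-1}\big)\\
        &=2i\big(z_j-\sigma_{j-1}(z_{j-1})\big).
    \end{align*}
    Thus $z_{j+1}=\sigma_j(z_j)$ for all $j$ modulo $N$. It follows that
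    $w_j=z_j+z_{j+1}$, whence $z=v$. So $v_1$ is fixed by
    $e^{-2i\pi t}\Phi_1$, and $v_1\neq0$ because $v\neq0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The invariant complex subspace
    \begin{equation*}
        W:=\{v\in E\mid w_1=\cdots=w_m=0\}
    \end{equation*}
    has dimension $2nr$ and codimension $2nm$. The sum in (\ref{eq:family}) is
    positive on the compact set $S\cap W$. Hence, uniformly on this set, $F_t$
    tends to $+\infty$ as $t\to-r/2$ and to $-\infty$ as $t\to r/2$. By
    Theorem~\ref{thm:LS}~(i), the continuous function $t\mapsto c_\ell(F_t|_S)$
    has the same limits whenever $2nm<\ell\leq2nr$. It therefore vanishes at
    some $t_\ell\in(-r/2,r/2)$.

    By Theorem~\ref{thm:LS}~(ii) and Proposition~\ref{prop:crit}, a given
    number $t$ occurs at most $\gamma(K_0(F_t|_S))\leq\gamma(T_t)$ times among
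    the $t_\ell$. Each class of $\R/\Z$ has at most $r$ representatives in
    $(-r/2,r/2)$, so
    \begin{equation*}
        2n(r-m)\leq r\sum_{t\in\R/\Z}\gamma(T_t).
    \end{equation*}
    Dividing by $r$ and letting $r\to\infty$ with $m$ fixed, we obtain
    \begin{equation}\label{eq:sum}
        \sum_{t\in\R/\Z}\gamma(T_t)\geq2n.
    \end{equation}
    If $\varphi$ has finitely many translated points, every non-empty $T_t$ has
    genus $1$. The left-hand side is then the number of time-shifts in $\R/\Z$.
\end{proof}

\begin{rem}
    Inequality (\ref{eq:sum}) holds for every
    $\varphi\in\contoc^G(\sphere{2n-1})$, with no finiteness assumption. If
    there are fewer than $2n$ time-shifts in $\R/\Z$, some $T_t$ has genus at
    least $2$. The covering $T_t\to T_t/G$ is then non-trivial, so no subset of
    $L^{2n-1}_k$ containing $T_t/G$ is contractible in $L^{2n-1}_k$. This
    recovers the refinement given in \cite[Remark~2.2]{All22}.
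\end{rem}

\begin{thebibliography}{99}

\bibitem{All22}
S.~Allais, \emph{On the minimal number of translated points in contact lens
spaces}, Proc. Amer. Math. Soc. \textbf{150} (2022), 2685--2693. Numbering
refers to arXiv:2103.16260 (March 2021).

\bibitem{AllCP}
S.~Allais, \emph{On periodic points of Hamiltonian diffeomorphisms of $\CP^d$
via generating functions}, J. Symplectic Geom. \textbf{20} (2022), 1--48.

\bibitem{AAS}
S.~Allais, P.-A.~Arlove and S.~Sandon, \emph{Spectral selectors on lens spaces
and applications to the geometry of the group of contactomorphisms},
arXiv:2402.13689.

\bibitem{Can22}
D.~Cant, \emph{Contactomorphisms of the sphere without translated points},
arXiv:2210.11002.

\bibitem{CKZ}
D.~Cant, E.~Kilgore and J.~Zhang, \emph{Equivariant Floer cohomology for
contactomorphisms of quotient spaces}, arXiv:2602.21152.

\bibitem{Dol83}
A.~Dold, \emph{Simple proofs of some Borsuk-Ulam results}, Contemp. Math.
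\textbf{19} (1983), 65--69.

\bibitem{EH89}
I.~Ekeland and H.~Hofer, \emph{Two symplectic fixed-point theorems with
applications to Hamiltonian dynamics}, J. Math. Pures Appl. \textbf{68} (1989),
467--489.

\bibitem{FH92}
E.~Fadell and S.~Husseini, \emph{Category weight and Steenrod operations}, Bol.
Soc. Mat. Mexicana \textbf{37} (1992), 151--161.

\bibitem{For85}
B.~Fortune, \emph{A symplectic fixed point theorem for $\CP^n$}, Invent. Math.
\textbf{81} (1985), 29--46.

\bibitem{FW85}
B.~Fortune and A.~Weinstein, \emph{A symplectic fixed point theorem for complex
projective spaces}, Bull. Amer. Math. Soc. \textbf{12} (1985), 128--130.

\bibitem{Giv90}
A.~Givental, \emph{Nonlinear generalization of the Maslov index}, Theory of
singularities and its applications, Adv. Soviet Math., vol.~1, Amer. Math.
Soc., 1990, 71--103.

\bibitem{GKPS}
G.~Granja, Y.~Karshon, M.~Pabiniak and S.~Sandon, \emph{Givental's non-linear
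Maslov index on lens spaces}, arXiv:1704.05827.

\bibitem{Kra55}
M.~A.~Krasnosel'ski\u{\i}, \emph{On special coverings of a finite-dimensional
sphere}, Dokl. Akad. Nauk SSSR \textbf{103} (1955), 961--964.

\bibitem{Rab86}
P.~H.~Rabinowitz, \emph{Minimax methods in critical point theory with
applications to differential equations}, CBMS Regional Conf. Ser. in Math.,
vol.~65, Amer. Math. Soc., 1986.

\bibitem{San13}
S.~Sandon, \emph{A Morse estimate for translated points of contactomorphisms of
spheres and projective spaces}, Geom. Dedicata \textbf{165} (2013), 95--110.

\bibitem{Sch66}
A.~S.~Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2)
\textbf{55} (1966), 49--140.

\bibitem{The98}
D.~Th\'eret, \emph{Rotation numbers of Hamiltonian isotopies in complex
projective spaces}, Duke Math. J. \textbf{94} (1998), 13--27.

\end{thebibliography}
\end{document}
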